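\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Endo}{\operatorname{End}^{0}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
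\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Prescribed endomorphism ratios over arbitrary fields\\ of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a geometrically simple abelian variety $A$, put
$m(A)=2\dim A/[\Endo(A):\Q]$. Answering a question of Oort, Tafazolian
showed that each positive rational number is such a ratio over some
algebraically closed field of characteristic $p$. We determine the fields
over which each ratio occurs. Every reduced fraction $a/b$ is the ratio of
the generic fibre of an abelian scheme over $\F_p[t]$, with $p$-rank zero or
positive as desired. A field $k$ of characteristic $p$ carries a variety of
ratio $a/b$ together with all its endomorphisms if and only if $k$ contains
$\F_{p^b}$ when $a=1$, a copy of $\F_p(t)$ when $a>1$ and $b=2$, and a copy
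of $\F_{p^b}(t)$ otherwise.

We start from families of exponential sums and twist them by Weil numbers
with small $p$-adic valuations. A lifting to characteristic zero shows that
the twists come from abelian varieties. The half-integers require separate
families of odd rank.
\end{abstract}

\section{Introduction}
Let $A$ be an abelian variety over a field $k$ of characteristic $p$. We
denote its $p$-rank by $f(A)$ and put
\[
 \Endo_k(A)=\End_k(A)\otimes\Q,\qquad
 m_k(A)=\frac{2\dim A}{[\Endo_k(A):\Q]}.
\]
Without a subscript, $\Endo(A)$ and $m(A)$ refer to $A_{\bar k}$.

Oort asked whether every $\mu\in\Q_{>0}$ equals $m(A)$ for a simple abelian
variety over some algebraically closed field of characteristic $p$
\cite[Question~22.2]{OortQ}. Honda--Tate theory gives the unit fractions, and
the construction of Oort and van der Put \cite{OvdP} gives all $\mu>2$.
Tafazolian settled the question, with $p$-rank zero and also with positive
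$p$-rank \cite[Theorem~1.2 and Corollary~7.6]{Taf}. The analogue for Drinfeld
modules is treated by Papikian \cite{Pap}.

The varieties in \cite{Taf} come from deformations over
$\overline{\F}_p[[t]]$. They descend to an unspecified finitely generated
field, and \cite[Remark~6.5]{Taf} leaves open whether transcendence degree
one suffices. We prescribe the field in advance. Say that $A$
\emph{realizes $\mu$ over $k$} if $A/k$ is geometrically simple,
$\Endo_k(A)=\Endo(A)$, and $m(A)=\mu$. This property persists under every
extension of $k$.

\begin{problem}\label{prob}
Given a field $k$ of characteristic $p$, which numbers are ratios $m(A)$ of
geometrically simple abelian varieties $A/k$? Which of them are realized
over $k$?
\end{problem}

We answer both questions for every $k$.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $\mu=a/b>0$ be in lowest terms. There is an
abelian scheme over $\F_p[t]$ whose generic fibre $A$ is geometrically
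simple, satisfies
\[
 f(A)=0,\qquad m(A)=\mu,
\]
and has all its geometric endomorphisms defined over $\F_{p^b}(t)$. The same
holds with $f(A)>0$ in place of $f(A)=0$. If $a=1$, both abelian schemes can
be taken to come from $\F_p$.
\end{theorem}

In particular, the main theorem of \cite{Taf} holds over every algebraically
closed field of characteristic $p$ other than $\overline{\F}_p$, and that
exception is necessary. For $a>1$, the single place of bad reduction cannot
be removed (Remark~\ref{rem:limits}). The constant extension $\F_{p^b}$ is
also forced, with one family of exceptions.

\begin{theorem}\label{thm:fields}
For $\mu=a/b>0$ in lowest terms, put
\[
 k_\mu=\begin{cases}
 \F_{p^b},&a=1,\\
 \F_p(t),&a>1,\ b=2,\\
 \F_{p^b}(t),&a>1,\ b\ne2.
 \end{cases}
\]
Then $\mu$ is realized over a field $k$ of characteristic $p$ if and only if
$k_\mu$ embeds in $k$.
\end{theorem}

Thus the numbers realized over $\F_p(t)$ are exactly
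$1,\frac32,2,\frac52,\dots$.

\begin{corollary}\label{cor:values}
Let $k$ be a field of characteristic $p$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item The values of $m$ on geometrically simple abelian varieties over $k$
are the unit fractions if $k$ is algebraic over $\F_p$, and all positive
rational numbers otherwise. Each value occurs with $p$-rank zero and with
positive $p$-rank.
\item The values of $m_k$ on $k$-simple abelian varieties are $1/2$ and the
numbers $\mu$ for which $k_\mu$ embeds in $k$.
\end{enumerate}
\end{corollary}

A formal deformation gives no control over rational curves in a moduli
space, so our construction is global from the start. If $A$ is simple over a
finitely generated field $k$, then $m_k(A)=r/d$, where $r$ is the dimension of
an irreducible Galois constituent of $H^1(A)$ and $d$ is the degree of
$\Endo_k(A)$ over its centre. We obtain the numerator from a local system of
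rank $a$ on the affine line, mostly taken from Katz's families of Witt vector
characters \cite{KatzKR}. Its slopes lie strictly between $0$ and $1$. We
obtain the denominator by twisting with a constant character whose Frobenius
value is a $b$-th root of a Weil number $\alpha$. The valuations of $\alpha$
are so small that the slopes stay in $[0,1]$, but $\alpha$ is a uniformizer
at one place, and this forces $d=b$.

To see that the twist comes from an abelian variety, we lift to
characteristic zero with a suitable signature and modify the Hodge structure
by two CM types. This modification is a form of van Geemen's half twist
\cite{vG}. Its use here follows Honda's construction over finite fields
\cite{TateHonda}, and is in the spirit of B\"ultel's construction of abelian
schemes with prescribed monodromy \cite{Bultel}.

Section~\ref{sec:criterion} expresses ratios in terms of Galois
representations and proves the restriction on the constant field.
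Section~\ref{sec:twist} contains the twisting theorem and the choice of
$\alpha$. Section~\ref{sec:seeds} constructs the local systems, and
Section~\ref{sec:realization} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:half} treats the half-integers and proves
Theorem~\ref{thm:fields} and Corollary~\ref{cor:values}.

\section{The trace field criterion}\label{sec:criterion}

Fix a prime $\ell\ne p$ and embeddings of $\Qb$ in $\C$ and $\Qb_\ell$. A
\emph{valuation} is a $p$-adic valuation $v$ of $\Qb$ with $v(p)=1$; the same
letter denotes the place it induces on a number field. A \emph{Weil number of
weight zero} is an algebraic number which is a unit away from $p$ and whose
conjugates all have absolute value one. It is a root of unity if all its
valuations vanish.

In this section $k$ is finitely generated over $\F_p$, with absolute Galois
group $G_k$. A \emph{point} is a closed point of a normal model of $k$, and
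\emph{almost all} means all in a dense open subset. Frobenius elements are
geometric. For an $\ell$-adic unit $\beta$, let $\beta^{\deg}$ be the
character of $G_k$ inflated from the character of $G_{\F_p}$ with Frobenius
value $\beta$.

Put $H^1(B)=H^1(B_{\bar k},\Qb_\ell)$. Suppose that a number field
$K\subset\Qb$ acts on $B$, by which we mean that it maps unitally to
$\Endo_k(B)$. Then $H^1(B)$ is a sum of eigenspaces $H^1(B)_\tau$ of equal
dimension, indexed by $\tau:K\to\Qb$, and $B[p^\infty]$ is isogenous to a
product of factors $B[v^\infty]$. At a point $x$ of good reduction with
residue field $\F_q$, Frobenius has characteristic polynomial $\tau P_x$ on
$H^1(B)_\tau$, for some $P_x\in K[T]$. The contravariant slopes of
$B_x[v^\infty]$ are the numbers $v(\pi)/v(q)$ for the roots $\pi$ of $P_x$,
each repeated $[K_v:\Q_p]$ times. Both facts hold because each element of the
algebra generated by $K$ and Frobenius has the same rational characteristic
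polynomial on $\ell$-adic and crystalline cohomology. In particular,
\begin{equation}\label{eq:integral}
 [K_v:\Q_p]\,\frac{v(P_x(0))}{v(q)}=\dim B_x[v^\infty]\in\Z .
\end{equation}
At almost all points these slopes are those of $B[v^\infty]$.

By theorems of Tate, Zarhin and Mori \cite[Ch.~XII, Theorem~2.5]{MB},
$H^1(B)$ is semisimple and
$\Hom_k(B,B')\otimes\Qb_\ell=\Hom_{G_k}(H^1(B'),H^1(B))$. Call an irreducible
representation $W$ of $G_k$ \emph{of abelian origin} if it occurs in some
$H^1(B)$. By Weil restriction, it suffices that $W$ embed in the $H^1$ of an
abelian variety after a finite separable extension of $k$.

Such a $W$ occurs in $H^1(A_W)$ for a $k$-simple variety $A_W$, unique up to
isogeny. Let $D(W)=\Endo_k(A_W)$ have centre $Z(W)$ and degree $d(W)$ over its
centre. Then $H^1(A_W)=\bigoplus_\tau W_\tau^{\,d(W)}$, where $\tau$ runs over
the embeddings of $Z(W)$ and the $W_\tau$ are irreducible and pairwise
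nonisomorphic. Hence
\begin{equation}\label{eq:ratio}
 2\dim A_W=d(W)\,[Z(W):\Q]\dim W,\qquad m_k(A_W)=\frac{\dim W}{d(W)},
\end{equation}
and $d(W)$ divides the multiplicity of $W$ in every $H^1(B)$.

We embed $Z(W)$ in $\Qb$ by the $\tau$ for which $W_\tau=W$. For
$\sigma\in\Gal(\Qb/\Q)$, the Frobenius polynomials of
$W^\sigma=W_{\sigma|Z(W)}$ are the $\sigma$-conjugates of those of $W$. By
Chebotarev's theorem, $Z(W)$ is therefore the field generated by the Frobenius
traces of $W$. The \emph{$v$-slopes} of $W$ are the numbers $v(\pi)/v(q)$,
where $\pi$ runs over its Frobenius eigenvalues at almost any point.

By Albert's classification \cite[\S21]{Mumford}, $Z(W)$ is a CM field or is
totally real. In the latter case $d(W)\le2$, and $d(W)=1$ implies that
$[Z(W):\Q]$ divides $\dim A_W$. Thus
\begin{equation}\label{eq:odd}
 Z(W)\text{ totally real and }\dim W\text{ odd}\quad\Longrightarrow\quad d(W)=2 .
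\end{equation}

Write $W|k'$ for the restriction of $W$ to $G_{k'}$. We call $W$
\emph{strongly irreducible} if $W|k'$ is irreducible for every finite
separable extension $k'/k$.

\begin{lemma}\label{lem:criterion}
Let $W$ be strongly irreducible and of abelian origin. If $Z(W|k')=Z(W)$ for
every finite separable $k'/k$, then $A_W$ realizes $\dim W/d(W)$ over $k$.
\end{lemma}

\begin{proof}
Comparison of traces gives $W^\sigma|k'\simeq(W|k')^\sigma$. By hypothesis,
the $W_\tau$ therefore remain irreducible and pairwise nonisomorphic over
$k'$. So $\Endo_{k'}(A_W)$ has the same dimension as $D(W)$, and
$\Endo(A_W)$ is the division algebra $D(W)$. Now use \eqref{eq:ratio}.
\end{proof}

\begin{lemma}\label{lem:multiplicity}
Let $W$ be irreducible and of abelian origin. If some $v$-slope of $W$ has
multiplicity prime to $\dim W$, then $W$ is strongly irreducible.
\end{lemma}

\begin{proof}
Over a finite Galois extension $k'$, the representation $W$ is a sum of $c$
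irreducible representations conjugate under $G_k$. They are of abelian
origin. They have the same $v$-slopes, since conjugation only permutes the
points of $k'$. Hence $c$ divides both $\dim W$ and the multiplicity of every
$v$-slope.
\end{proof}

The next statement extends the familiar reason why a supersingular elliptic
curve needs $\F_{p^2}$ to acquire its endomorphisms.

\begin{proposition}\label{prop:obstruction}
Let $\F_{p^n}$ be the algebraic closure of $\F_p$ in $k$, and let $W$ be
irreducible of abelian origin and of dimension $r$. The index of $D(W)$ at a
finite place divides $rn$, and it divides $r$ if the place is prime to $p$.
Consequently $d(W)\mid rn$, unless $Z(W)$ is totally real, $d(W)=2$, $rn$ is
odd, and $D(W)$ is split at every finite place.
\end{proposition}

\begin{proof}
Write $D,Z,d$ for the objects attached to $W$. If $d_u$ is the index at a
finite place $u$, every $D_u$-module has $Z_u$-dimension divisible by $dd_u$.
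For $u\nmid p$, the rational $u$-adic Tate module has $Z_u$-dimension $rd$, so
$d_u\mid r$.

Let $u\mid p$. Spread $A_W$ and its endomorphisms out over a geometrically
irreducible $\F_{p^n}$-variety. By the Lang--Weil estimate, this variety has
an $\F_{p^{nj}}$-point for every large $j$. The $u$-part of the rational
Dieudonn\'e module of the fibre has dimension $rd[Z_u:\Q_p]$ over the
unramified extension of $\Q_p$ of degree $nj$. Its $Z_u$-dimension is thus
$rdnj$. Two consecutive values of $j$ give $d_u\mid rn$.

Finally, $d$ is the least common multiple of all the local indices. If
$d\nmid rn$, then $D$ ramifies at a real place. Hence $Z$ is totally real,
$d=2$, $rn$ is odd, and every $d_u$ equals one.
\end{proof}

\section{Twisting by Weil numbers}\label{sec:twist}

\subsection{Existence of the twist}

\begin{theorem}\label{thm:twist}
Let $B$ be an abelian variety over a finitely generated field $k$ of
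characteristic $p$, with an action of a CM field $M$. Let $\beta\in M$ be a
Weil number of weight zero. Suppose, for every $v$, that $v(\beta)\ne0$ and
that $\lambda+v(\beta)\in[0,1]$ for all slopes $\lambda$ of $B[v^\infty]$.
Then there are a finite separable extension $k'/k$ and an abelian variety
$B'/k'$ with an action of $M$ such that
\[
 H^1(B')_\tau\simeq\bigl(H^1(B)_\tau\otimes\tau(\beta)^{\deg}\bigr)\big|k'
 \qquad\text{for all }\tau:M\to\Qb .
\]
\end{theorem}

\begin{proof}
Let $E$ be a finite extension of the fraction field of the Witt ring of the
perfect closure of $k$, large enough to contain a normal closure of $M$. Let
$\kappa$ be its residue field. For a place $v\mid p$ of $M$, let $I_v$ be the
set of embeddings $M\to E$ inducing $v$, so that $|I_v|=[M_v:\Q_p]$.

Put $\Sigma=\{v:v(\beta)>0\}$. Since $\beta\bar\beta=1$, the set of places
above $p$ is $\Sigma\sqcup\bar\Sigma$. For $v\in\Sigma$, the number
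$|I_v|\,v(\beta)$ is an integer not exceeding $|I_v|$. Choose a subset
$S_v\subset I_v$ of this size, and put $S=\bigcup_{v\in\Sigma}S_v$.

\step{Step 1. Lifting the $p$-divisible group.}
We use the following result, valid for all $p$ and all perfect residue fields
\cite[Theorem~A]{CF}, \cite[Corollary~2.2.6]{Kisin}. Taking the isocrystal of
the special fibre with its Hodge filtration is an anti-equivalence from
$p$-divisible groups over $\cO_E$ up to isogeny to weakly admissible filtered
isocrystals with jumps in $\{0,1\}$.

Fix $v\in\Sigma$, and let $N_v$ be the isocrystal of $B_\kappa[v^\infty]$.
Choose a composition series of $N_v$ in the category of isocrystals with
$M_v$-action. A simple subquotient $N$ is isoclinic, say of slope $\lambda$,
and $N_E=\bigoplus_{\tau\in I_v}N_\tau$ with all $N_\tau$ of the same
dimension $r$. Its Newton number is the integer $r|I_v|\lambda$, and by
hypothesis
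\[
 0\le r|I_v|\lambda\le r\bigl(|I_v|-|S_v|\bigr).
\]
We can therefore choose an $M_v$-stable $E$-subspace
$\mathrm{Fil}^1\subset\bigoplus_{\tau\notin S_v}N_\tau$ of dimension
$r|I_v|\lambda$. The Harder--Narasimhan filtration of the resulting filtered
isocrystal is $M_v$-stable, hence trivial. As the Hodge and Newton numbers
agree, $N$ is weakly admissible.

Split the composition series of $(N_v)_E$ linearly over
$M_v\otimes_{\Q_p}E$, and take the sum of these filtrations. Weak
admissibility is stable under extensions. We obtain a $p$-divisible group
$X_v/\cO_E$ with rational $M_v$-action which lifts $B_\kappa[v^\infty]$ up to
isogeny, and whose cotangent space over $E$ has zero $\tau$-part for
$\tau\in S_v$.

\step{Step 2. Lifting the abelian variety.}
There is a polarization $\phi$ of $B$ whose Rosati involution induces complex
conjugation on $M$. Indeed, if $\phi_0$ is any polarization and $(e_i)$ is an
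orthogonal $\Q$-basis of $M$ for $\Tr(x\bar y)$, one can take a multiple of
$\sum_i e_i^\vee\phi_0e_i/\Tr(e_i\bar e_i)$. Up to isogeny, $\phi$ identifies
$B[\bar v^\infty]$ with the dual of $B[v^\infty]$. So both $\phi$ and the
$M$-action lift rationally to $X=\prod_{v\in\Sigma}(X_v\times X_v^\vee)$.

Replace $B_\kappa$ by an isogenous variety with $p$-divisible group
$X_\kappa$. Serre--Tate theory \cite[Theorem~1.2.1]{KatzST} gives a formal
lifting, to which a multiple of $\phi$ extends. It algebraizes by
Grothendieck's theorem, as in \cite[\S5]{Taf}. The result is an abelian scheme
$\tilde B/\cO_E$ with an action of $M$ such that
$H^0(\tilde B_E,\Omega^1)_\tau=0$ for $\tau\in S$.

\step{Step 3. Changing the Hodge structure.}
Since $k$ is countable, we may identify $\bar E$ with $\C$. Consider the CM
types
\[
 \Phi=\bigcup_{v\in\Sigma}I_v,\qquad \Phi'=(\Phi\setminus S)\cup\bar S,
\]
and abelian varieties $C,C'$ of types $(M,\Phi)$ and $(M,\Phi')$. Form the
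polarizable rational Hodge structure
\[
 H'=\Hom_M\bigl(H^1(C',\Q),\,H^1(\tilde B_\C,\Q)\otimes_MH^1(C,\Q)\bigr).
\]
For $\tau\notin S\cup\bar S$, its $\tau$-part has the same Hodge types as that
of $H^1(\tilde B_\C,\Q)$. For $\tau\in S$ it is of type
$(0,1)+(1,0)-(0,1)=(1,0)$, and for $\tau\in\bar S$ it is of type $(0,1)$. By
Riemann's theorem, $H'=H^1(\tilde B',\Q)$ for a complex abelian variety
$\tilde B'$ with an action of $M$.

After a finite extension of $E$, all four varieties and their $M$-actions are
defined over $E$. The tautological isomorphism
\begin{equation}\label{eq:hodge}
 H^1(\tilde B',\Q)\otimes_MH^1(C',\Q)\simeq
 H^1(\tilde B_\C,\Q)\otimes_MH^1(C,\Q)
\end{equation}
is given by a Hodge class on their product. Hodge classes on abelian varieties
are absolute Hodge, and the Galois group acts on them through a finite
quotient \cite[Theorem~2.11 and Proposition~2.9]{DeligneHodge}. After
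enlarging $E$ again, the $\ell$-adic realization of \eqref{eq:hodge} is
$G_E$-equivariant.

\step{Step 4. Reduction.}
We may assume that $C,C'$ have good reduction, and that their reductions are
defined over $\F_{p^n}\subset\kappa$, with Frobenius elements $\pi,\pi'\in M$.
The Shimura--Taniyama formula \cite[Lemme~5]{TateHonda} gives
$v(\pi)=n|\Phi\cap I_v|/|I_v|$, and similarly for $\pi'$. Thus
$v(\pi/\pi')=v(\beta^n)$ for $v\in\Sigma$, and by conjugation for all $v$.
Hence $\pi/(\pi'\beta^n)$ is a root of unity. After enlarging $n$ and $E$, it
equals one.

Now \eqref{eq:hodge} identifies $H^1(\tilde B')_\tau$ with the unramified
representation $H^1(B)_\tau\otimes\tau(\beta)^{\deg}$ of $G_E$. So $\tilde B'$
has good reduction \cite[Theorem~1]{ST}. The residue field is the perfect
closure of a finite separable extension $k'/k$. A sufficiently high Frobenius
twist of the special fibre is $M$-linearly isogenous to it and descends to
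$k'$ with its $M$-action. This is $B'$.
\end{proof}

\subsection{Weil numbers with small valuations}

\begin{proposition}\label{prop:weil}
Let $K$ be a CM field, Galois over $\Q$, in which $p$ has residue degree
$f_K$, and let $\nu\in\Q_{>0}$. There is a Weil number $\alpha$ of weight zero
with the following properties, where $L=K(\alpha)$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $v(\alpha)\ne0$ for every valuation $v$, and $\max_v|v(\alpha)|=\nu$.
\item $\alpha$ is a uniformizer at a place $w\mid p$ of $L$ of residue degree
$f_K$.
\item $\Q(\alpha^N)=L$ for every $N\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1. The polynomial.}
Let $e$ be the ramification index of $p$ in $K$. Fix a valuation $w$, and let
$h$ be the number of roots of unity in $K_w$. Choose $\varpi\in\cO_K$ which is
a uniformizer at all places above $p$ and satisfies $\Q(\varpi^h)=K$. This is
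possible because the first condition holds on a coset of the lattice
$p^2\cO_K$, on which the nonzero polynomial function
$\prod_{\sigma\ne1}(\sigma(x)^h-x^h)$ cannot vanish identically.

Choose a prime $n>\max(p,h,3/\nu)$ and a multiple $s$ of $h$ with $2n<s<3n$.
For a large multiple $j$ of $hn$ such that $j\nu\in\Z$, put
\[
 P_j(x)=p^{3+j\nu}\bigl(x^{s+j}+x^{-s-j}\bigr)+p^3\bigl(x^s+x^{-s}\bigr)
        +\varpi x^n+\bar\varpi x^{-n}+1 .
\]
Each Galois conjugate of $P_j$ is real on the unit circle. For large $j$ it
changes sign there $2(s+j)$ times, so all its roots lie on that circle. The
extreme coefficients are powers of $p$, and hence the roots are Weil numbers
of weight zero. By the Newton polygon, the absolute values of their valuations
are
\[
 \frac1{en}\ <\ \frac{3-1/e}{s-n}\ <\ \nu .
\]
The $n$ roots of $w$-valuation $1/(en)$ are the roots of an Eisenstein
polynomial over $K_w$. Let $\alpha=\alpha_j$ be one of them. Then $L_w/K_w$ is
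totally ramified of degree $n$, and (b) holds.

\step{Step 2. The largest valuation.}
Suppose that $|v(\alpha_j)|<\nu$ for all $v$. Then $[K(\alpha_j):K]\le2s$, and
$p^{\lceil\nu\rceil}\alpha_j$ is an algebraic integer with bounded conjugates.
So $\alpha_j$ belongs to a finite set independent of $j$. A given number of
$w$-valuation $1/(en)$ is a root of at most one $P_j$: the first term has
valuation $3+j\nu-(s+j)/(en)$, which increases strictly with $j$, and the
other terms do not depend on $j$. Therefore (a) holds for all large $j$. Fix
such a $j$.

\step{Step 3. The equality $K(\alpha^N)=L$.}
Adjoining a root of unity to $K_w$ gives an extension whose ramification index
divides $(p-1)p^i$ for some $i$. Since $n>p$ is prime, all roots of unity of
$L_w$ lie in $K_w$.

Put $L_1=K(\alpha^N)$. Among the places of $L$ above $w|_K$, only $w$ gives
$\alpha$ the valuation $1/(en)$. So $w$ is the only place above $w|_{L_1}$,
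and $[L:L_1]=[L_w:(L_1)_w]$ divides $n$. Suppose that this degree is $n$. Then
$L_1=L\cap K_w$, so $L_1$ contains all roots of unity of $L$. The norm of
$\alpha$ to $L_1$ is $\alpha^n$ times such a root, whence $\alpha^n\in L_1$.
Thus $\xi\alpha$ is a $K$-conjugate of $\alpha$ whenever $\xi^n=1$. Since
$n\mid j$ and $n\nmid2s$, this gives
\[
 0=\sum_{\xi^n=1}\xi^{-s}P_j(\xi\alpha)=np^3\alpha^s(1+p^{j\nu}\alpha^j),
\]
contrary to $|\alpha|=1$. Hence $L_1=L$.

\step{Step 4. The equality $\Q(\alpha^N)=L$.}
By Step~3, $L/\Q(\alpha^N)$ is Galois, and its group embeds in $\Gal(K/\Q)$.
Let $\sigma$ be in this group. Then $\sigma\alpha=\zeta\alpha$ for a root of
unity $\zeta\in L$, and $\zeta^h=1$. With
$c=\varpi-\zeta^n\sigma(\varpi)$ we have
\[
 0=P_j(\alpha)-(\sigma P_j)(\zeta\alpha)=c\alpha^n+\bar c\alpha^{-n}.
\]
If $c\ne0$, then $\alpha^{2n}\in K(\zeta)\subset K_w$, which contradicts
$K(\alpha^{2n})=L$. So $c=0$. Then $\sigma$ fixes $\varpi^h$, and $\sigma=1$.
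\end{proof}

\section{Seeds over the affine line}\label{sec:seeds}

A \emph{seed of rank $a$} over $k$ is an abelian variety $B/k$ with an action
of a CM field $K$, Galois over $\Q$, such that:
\begin{enumerate}[label=\textup{(S\arabic*)},nosep]
\item $W=H^1(B)_{\mathrm{id}}$ is strongly irreducible of dimension $a$;
\item the multiset of $v$-slopes of $W$ is independent of $v$ and does not
contain $0$;
\item every prime divisor of $f_K$ divides $a$.
\end{enumerate}
An elliptic curve over $\F_p$ with Frobenius $\sqrt{-p}$, with
$K=\Q(\sqrt{-p})$, is a seed of rank one. This section proves the following.

\begin{proposition}\label{prop:seeds}
For every $p$ and every $a\ge2$, there is a seed of rank $a$ over $\F_p(t)$
with good reduction on $\Aff^1$.
\end{proposition}

\subsection{Exponential sums}\label{sec:sums}

Let $\cF$ be a lisse sheaf on a dense open $U\subset\Aff^1_k$, given by a
representation $V$ of a finite quotient $G$ of $\pi_1(U)$ over a number field
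$K$. Suppose that $\cF_{\bar k}$ has no nonzero inertia invariants at any
point of $\mathbb P^1\setminus U$. Then there is an abelian variety $B/k$ with
an action of $K$ such that
\begin{equation}\label{eq:jacobian}
 H^1(B)_\tau\simeq H^1_c(U_{\bar k},\cF^\tau)\qquad(\tau:K\to\Qb).
\end{equation}
Indeed, let $C$ be the smooth completion of the $G$-cover over the perfect
closure of $k$. The right side is $(H^1(C)\otimes V^\tau)^G$. Averaging over
$G$ thus cuts out the required variety from a power of the Jacobian of $C$,
and a Frobenius twist of it descends to $k$.

Write $\mathbb W_l$ for Witt vectors of length $l$ and $[\,\cdot\,]$ for the
Teichm\"uller lift. Let $\psi_l(y)=\exp(2\pi iy/p^l)$ on
$\mathbb W_l(\F_p)=\Z/p^l$, and put $\psi=\psi_1$. We use the
Artin--Schreier--Witt sheaves $\cL_{\psi_l}$ and the Kummer sheaves
$\cL_\chi$. For $p\nmid j$, the sheaf $\cL_{\psi_{i+1}}([x^j])$ has Swan
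conductor $jp^i$ at infinity \cite[Theorem~1]{Bry}. Twisting by a character of
$p$-power order does not change Euler factors modulo $v$, and so does not
change the $L$-function modulo $v$. When the $L$-function is a polynomial, the
degree of its reduction is the number of its reciprocal roots that are
$v$-adic units.

Now let $\cF$ be a geometrically irreducible lisse sheaf with finite monodromy
on a dense open $U\subsetneq\Aff^1_{\F_q}$, without nonzero inertia invariants
at the points of $\Aff^1\setminus U$. For $k=\F_q(t)$ put
\[
 \FT(\cF)=H^1_c\bigl(U_{\bar k},\cF\otimes\cL_\psi(tx)\bigr).
\]
This is the generic fibre of the Fourier transform of $\cF$. By
\cite[\S7.3]{KatzESDE}, it is geometrically irreducible, its geometric
isomorphism class determines that of $\cF$, and it is unramified on $\Aff^1$
if all breaks of $\cF$ at infinity exceed one. At almost all points $t$, and
at all points in the latter case, $\det(1-T\,\mathrm{Frob})$ is the
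$L$-function of $\cF\otimes\cL_\psi(tx)$. By \eqref{eq:jacobian}, $\FT(\cF)$
is of abelian origin. We compute dimensions by the
Grothendieck--Ogg--Shafarevich formula.

\subsection{Witt vector seeds}

\begin{proof}[Proof of Proposition~\ref{prop:seeds} for $(p,a)\ne(2,2),(5,2)$]
\step{Step 1. Katz's family.}
Put $n=a+1$. For $1\le j\le n$ prime to $p$, let $l_j$ be the number of
$i\ge0$ with $jp^i\le n$. For
$c=(c_j)\in\prod_j\mathbb W_{l_j}\simeq\Aff^n_{\F_p}$ put
\[
 \cL_c=\bigotimes_j\cL_{\psi_{l_j}}\bigl(c_j[x^j]\bigr).
\]
Let $c^*$ be the initial coordinate of $c_{j_0}$, where $j_0$ is the
prime-to-$p$ part of $n$. Katz proves the following
\cite[\S\S3--4 and Theorem~5.1]{KatzKR}. If $c^*\ne0$, then $\cL_c$ has Swan
conductor $n$ at infinity. The spaces $H^1_c(\Aff^1,\cL_c)$ form a lisse sheaf
$\mathcal H$ of rank $n-1$ on $\{c^*\ne0\}$. For $n\ge3$ its geometric
monodromy group contains $\mathrm{SL}_{n-1}$, unless $n=3$ and $p\in\{2,5\}$.

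Let $Y\simeq\Aff^a$ be the subvariety $c^*=1$. The map
$\Gm\times Y\to\{c^*\ne0\}$ given by $(y,c)\mapsto([y^j]c_j)$ is finite
\'etale. The substitution $x\mapsto yx$ identifies the pullback of
$\mathcal H$ with the pullback of $\mathcal H|_Y$. So the geometric monodromy
group of $\mathcal H|_Y$ contains $\mathrm{SL}_a$.

\step{Step 2. Restriction to a polynomial curve.}
We use Serre's Frattini argument \cite[\S10.6]{SerreMW}. The image $\Gamma$ of
$\pi_1(Y)$ is a compact $\ell$-adic Lie group, so its Frattini quotient
$\bar\Gamma$ is finite. By Chebotarev's theorem, there are finitely many
closed points of $Y$, of distinct degrees, whose Frobenius elements meet all
conjugacy classes of $\bar\Gamma$. Choose closed points of $\Aff^1_{\F_p}$ of
the same degrees. The Chinese remainder theorem gives a morphism
$t\mapsto c(t)$ from $\Aff^1$ to $Y$, over $\F_p$, which maps them
isomorphically onto the chosen points of $Y$. The image of $\pi_1(\Aff^1)$
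meets every conjugacy class of $\bar\Gamma$. It therefore maps onto
$\bar\Gamma$, and hence equals $\Gamma$.

Apply \eqref{eq:jacobian} to $\cL_{c(t)}$ with $K=\Q(\zeta_{p^l})$, for $l$
large. The resulting $B$ satisfies (S1), because the Zariski closure of
$\Gamma$ contains $\mathrm{SL}_a$. It has good reduction on $\Aff^1$, since
each $H^1(B)_\tau$ is a pullback of $\mathcal H$ to $\Aff^1$. The prime $p$ is
totally ramified in $K$, which gives (S3) and the independence in (S2).
Finally, over $\F_q$ we have $L(\Aff^1,\cL_c,T)\equiv(1-qT)^{-1}\equiv1$
modulo $v$, so no slope is zero.
\end{proof}

\subsection{The two remaining seeds}

\begin{proof}[Proof of Proposition~\ref{prop:seeds} for $a=2$ and $p\in\{2,5\}$]
\step{Step 1. A family over $\F_{p^2}$.}
Let $\chi$ be a cubic character of $\F_{p^2}^\times$; note that
$\chi^p=\chi^{-1}$. On $\Gm$ over $\F_{p^2}$ put
\[
 \cF=\begin{cases}
 \cL_\chi(x)\otimes\cL_{\psi_2}([x])\otimes\cL_\psi(cx),&p=2,\quad c^2+c=1,\\
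 \cL_\chi(x)\otimes\cL_\psi(cx^2),&p=5,\quad c^4=-1 .
 \end{cases}
\]
Its Swan conductor at infinity is $2$. So $V=\FT(\cF)$ has dimension two and
comes from an abelian variety $B_0$ with good reduction on
$\Aff^1_{\F_{p^2}}$. The coefficient field $K_0$ is $\Q(\zeta_{12})$ or
$\Q(\zeta_{15})$, and it has a single place above $p$. The $L$-functions are
congruent to $L(\Gm,\cL_\chi,T)=1$. Hence $V$ satisfies (S2). Moreover, the
Frobenius values of $\theta=p^{\deg}\det(V)^{-1}$ are Weil numbers of weight
zero in $K_0$, hence roots of unity.

Let $-S(t)$ be the Frobenius trace of $V$ at $t$, so that $S(t)$ is the
evident character sum. We evaluate one such sum over $\F_{p^2}$. For $p=2$,
the traces of $[1],[c],[c^2]$ are $2,-1,-1$, so $S(c)=i-1$. For $p=5$,
identify the residue field of $K_0$ with $\F_{25}$ so that $\chi(x)$ reduces
to $x^{-8}$. With $y=\Tr(cx^2+x)=x+cx^2+x^5-cx^{10}$ we have
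\[
 S(1)\equiv\sum_{j=0}^3(\zeta_5-1)^j\sum_{x\in\F_{25}^\times}x^{-8}\binom yj
 \equiv-c(\zeta_5-1)^3\pmod5 .
\]
Indeed, among $1,y,y^2,y^3$, the only monomial with exponent $8$ modulo $24$
is $6cx^8$ in $y^3$.

In both cases the trace has valuation less than $1$, while the determinant has
valuation $2$. The ratio of the eigenvalues is thus not a root of unity. This
Frobenius element normalizes the irreducible geometric monodromy group, which
consequently cannot be finite. That group has semisimple identity component
\cite[1.3.9]{WeilII}, so it contains $\mathrm{SL}_2$.

\step{Step 2. Descent to $\F_p$.}
Put $\Pi=\pi_1(\Aff^1_{\F_p})$ and $\Pi'=\pi_1(\Aff^1_{\F_{p^2}})$. The
substitution $x\mapsto-x^p$ gives $S(t^p)=\overline{S(t)}$ over every finite
extension of $\F_{p^2}$. Here one uses
$\cL_{\psi_2}([x])^{\otimes2}\simeq\cL_\psi(x)$ for $p=2$, and $c^5=-c$ for
$p=5$. Since $V$ is pure of weight one, its conjugate by an element of
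$\Pi\setminus\Pi'$ is $V^\vee\otimes p^{\deg}\simeq V\otimes\theta$.

The projectivization of $V$ is therefore $\Pi$-invariant. Its image has
trivial centralizer in $\mathrm{PGL}_2$, so it extends to $\Pi$. The extension
lifts to $\mathrm{SL}_2$, because $H^2(\Pi,\Z/2)$ embeds in
$H^2(\Aff^1_{\F_p},\Z/2)=0$. Let $W$ be the twist of a lift by
$(\sqrt p)^{\deg}$. On $\Pi'$ we have $W=V\otimes\eta$ with $\eta^2=\theta$.
Thus $W$ is of abelian origin and satisfies (S1) and (S2). The variety $A_W$
is an isogeny factor of the Weil restriction of $B_0$ from a finite \'etale
cover of $\Aff^1$ trivializing $\eta$. So it has good reduction on $\Aff^1$.

\step{Step 3. The coefficient field.}
For a Frobenius element $g$ acting on $W$, the number
$\Tr(g)^2=\Tr(g^2)+2\det(g)$ lies in $K_0(\eta)$, a cyclotomic field of
$2$-power degree. Hence the normal closure $K$ of $Z(W)(\zeta_{2^N})$ has
$2$-power degree. For large $N$ it is a CM field. It then also splits $D(W)$,
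since $d(W)\mid2$ by Proposition~\ref{prop:obstruction}. So $K$ embeds over
$Z(W)$ in $M_j(D(W))$, where $j=[K:Z(W)]/d(W)$. By \eqref{eq:ratio},
$B=A_W^{\,j}$ has $H^1(B)_{\mathrm{id}}=W$, and it is the required seed.
\end{proof}

\section{Realization of the ratios}\label{sec:realization}

\begin{theorem}\label{thm:realization}
Let $k$ be $\F_p$ or $\F_p(t)$, and let $(B,K)$ be a seed of rank $a$ over $k$
with smallest slope $\lambda$. Let $b\ge1$ be prime to $a$, and let $\nu$ be
rational with $0<\nu\le\lambda$. There is an abelian variety $A/k$ with
smallest slope $\lambda-\nu$ which has good reduction wherever $B$ does and
which realizes $a/b$ over $k_b=k\F_{p^b}$.
\end{theorem}

\begin{proof}
Let $W=H^1(B)_{\mathrm{id}}$. Replacing $v$ by $\bar v$ replaces each slope
$s$ by $1-s$. By (S2), the slopes of $W$ are thus symmetric and lie in
$[\lambda,1-\lambda]$. In particular, at almost every point with residue field
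$\F_q$, the determinant of Frobenius on $W$ is $q^{a/2}$ times a root of
unity.

\step{Step 1. The twist.}
Take $\alpha,L,w$ from Proposition~\ref{prop:weil}, applied to $K$ and $b\nu$.
Let $\beta^b=\alpha$ and $M=L(\beta)$. The number $\beta$ is a Weil number of
weight zero, so $M$ is a CM field. Since $\alpha$ is a uniformizer at $w$, we
have $[M:L]=b$.

As $0<|v(\beta)|\le\lambda$ for all $v$, Theorem~\ref{thm:twist} applies to
$B\otimes_KM$, that is, to $B^{[M:K]}$ with the action of $M$ given by a
$K$-basis. It yields $B'/k'$, where we may assume $k'\supset k_b$, with
\begin{equation}\label{eq:Bprime}
 H^1(B')\simeq\bigoplus_{\tau:M\to\Qb}
 \bigl(H^1(B)_{\tau|K}\otimes\tau(\beta)^{\deg}\bigr)\big|k' .
\end{equation}
So the strongly irreducible representation $W'=W\otimes\beta^{\deg}$ is of
abelian origin. Put $A=A_{W'}$. The constituents of $H^1(A)$ are the
$W^\sigma\otimes\sigma(\beta)^{\deg}$, which gives the assertion on good
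reduction. Since $\min_vv(\beta)=-\nu$, the smallest slope of $A$ is
$\lambda-\nu$.

\step{Step 2. The centre.}
Let $k''/k_b$ be finite and separable. At almost every point of $k''$, with
residue field of order $q=p^{bN}$, the Frobenius trace of $W'$ lies in
$K\alpha^N\subset L$. The determinant is $q^{a/2}\alpha^{aN}$ times a root of
unity. By Proposition~\ref{prop:weil}(c), a power of this determinant
generates $L$. Thus $Z(W'|k'')=L$. By Lemma~\ref{lem:criterion}, the variety
$A_b=A_{W'|k_b}$ realizes $a/d$ over $k_b$, where $d=d(W'|k_b)$.

\step{Step 3. The degree.}
A summand in \eqref{eq:Bprime} is isomorphic to $W'|k'$ exactly when $\tau$ is
the identity on $L$. So $W'|k'$ has multiplicity $b$ in $H^1(B')$. Since
$d(W'|k')=d$, we get $d\mid b$.

Conversely, apply \eqref{eq:integral} to $A_b$ and the place $w$ of $L$. As
$[L_w:\Q_p]\,w(\alpha)=f_K$, it gives
\[
 d\,[L_w:\Q_p]\,\frac a2+\frac{d\,af_K}{b}\in\Z .
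\]
The first term is an integer, because \eqref{eq:integral} for $B$ shows that
$[K_w:\Q_p]\,a/2\in\Z$. By (S3), $af_K$ is prime to $b$. Hence $b\mid d$, and
$d=b$.

\step{Step 4. Descent to $k$.}
By Frobenius reciprocity, $W'$ has multiplicity $b$ in the $H^1$ of the Weil
restriction of $A_b$ to $k$. So $d(W')\mid b$. We have
$L\subset Z(W')\subset M$, so $Z(W')$ is not totally real, and
Proposition~\ref{prop:obstruction} with $n=1$ gives $d(W')\mid a$. Therefore
$d(W')=1$, and by \eqref{eq:ratio}
\[
 2\dim A\le a[M:\Q]=ab[L:\Q]=2\dim A_b .
\]
But $A_b$ is an isogeny factor of $A_{k_b}$. The two are thus isogenous, and
$A$ realizes $a/b$ over $k_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:realization} to the seed of rank one over $\F_p$ if
$a=1$, and to the seed of Proposition~\ref{prop:seeds} if $a\ge2$. The choice
$\nu=\lambda/2$ gives $f(A)=0$, and $\nu=\lambda$ gives $f(A)>0$. The N\'eron
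model of $A_{\F_p(t)}$ over $\F_p[t]$ is the required abelian scheme.
\end{proof}

\section{Half-integral ratios}\label{sec:half}

We now show that the exceptional case of Proposition~\ref{prop:obstruction}
occurs in every odd rank $a\ge3$. The centre must then be totally real, so the
twists of Section~\ref{sec:twist} are not available.

\begin{proposition}\label{prop:half}
For every prime $p$ and every odd $a\ge3$, the number $a/2$ is realized over
$k=\F_p(t)$.
\end{proposition}

By Lemma~\ref{lem:criterion} and \eqref{eq:odd}, it suffices to find a
strongly irreducible $W$ of abelian origin and dimension $a$ whose trace field
is totally real and is unchanged by finite separable extensions of $k$. For
odd $p$ we use a variant of the orthogonal families in \cite{KatzRW}.

\begin{proof}[Proof for odd $p$]
\step{Step 1. Strong irreducibility.}
Choose $c\in\F_{p^2}^\times$ with $c^p=-c$. The function $z(x)=(x-c)/(x+c)$
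defines an $\F_p$-morphism from $U=\Aff^1\setminus\{0,\pm c\}$ to the norm-one
torus of $\F_{p^2}/\F_p$. Fix a valuation $v$. Let $\chi$ be the
Teichm\"uller character at $v$ of the $\F_p$-points of this torus; it has order
$p+1$. Let $\chi_2$ be the quadratic character of $\F_p^\times$. Write
$a-2=jp^i$ with $p\nmid j$, and put
\[
 \cF_0=\cL_{\chi_2}(x)\otimes\cL_\chi(z(x)),\qquad
 \cF=\cF_0\otimes\cL_{\psi_{i+1}}([x^j]).
\]
Then $\FT(\cF)$ has dimension $2+(a-2)=a$. By the congruence in
Section~\ref{sec:sums}, the multiplicity of its $v$-slope $0$ is the number of
unit reciprocal roots of the quadratic polynomial $L(U,\cF_0,T)$. Modulo $v$,
the linear coefficient of that polynomial is
\[
 \sum_{x\in\F_p}x^{(p-1)/2}\,\frac{x-c}{x+c}
 =-2c\sum_{x\in\F_p}\frac{x^{(p-1)/2}}{x+c}=-(-c)^{(p-1)/2}\ne0 .
\]
Here we used the identity $y^r/(y^p-y)=\sum_xx^r/(x-y)$, valid for $0<r<p$, at
$y=-c$. The multiplicity is thus $1$ or $2$. Since $a$ is odd, $\FT(\cF)$ is
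strongly irreducible by Lemma~\ref{lem:multiplicity}.

\step{Step 2. Real traces.}
We have $z(-x)=z(x)^{-1}$, and $j$ is odd. So $x\mapsto-x$ carries
$\cF\otimes\cL_\psi(tx)$ to its dual twisted by $\chi_2(-1)^{\deg}$. If
$\varepsilon^2=\chi_2(-1)$, then $\FT(\cF)\otimes\varepsilon^{\deg}$
consequently has real traces. They lie in a cyclotomic field, and hence are
totally real. By purity, the determinant is $\eta\cdot(p^{a/2})^{\deg}$ with
$\eta^2=1$. Put $W=\FT(\cF)\otimes\varepsilon^{\deg}\eta$. This is of abelian
origin, $Z(W)$ is totally real, and $\det W=(p^{a/2})^{\deg}$.

\step{Step 3. Stability of the trace field.}
Let $k'/k$ be finite and Galois, and let $\sigma\in\Gal(\Qb/\Q)$ fix
$Z(W|k')$. By Schur's lemma, $W^\sigma\simeq W\otimes\theta$ for a character
$\theta$ of $\Gal(k'/k)$. Both $W$ and $W^\sigma$ have real traces, so
$W\otimes\theta\simeq W\otimes\theta^{-1}$. Strong irreducibility gives
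$\theta^2=1$. Taking determinants, we find
\[
 \theta=\theta^a=\bigl(\sigma(\sqrt p)/\sqrt p\bigr)^{\deg}.
\]
In particular, $\FT(\cF)^\sigma$ and $\FT(\cF)$ are geometrically isomorphic.

Write $\sigma\psi(y)=\psi(uy)$ with $u\in\F_p^\times$. Then $\FT(\cF)^\sigma$
is the Fourier transform of $\cF^\sigma(x/u)$, so this sheaf is geometrically
isomorphic to $\cF$. Comparing their singular points gives $u=\pm1$. Comparing
their local monodromy at $c$ then gives $\sigma\chi=\chi^{\pm1}$, with the
same sign. Hence $\sigma$ acts on $\Q(\zeta_{p(p+1)})$ as the identity or as
complex conjugation. This field contains $\sqrt p$, since $4\mid p+1$ when
$p\equiv3\pmod4$. So $\theta=1$, and $\sigma$ fixes $Z(W)$.
\end{proof}

In characteristic two, the odd rank comes from Serre's example of a quaternion
representation with odd conductor \cite{SerreArtin}.

\begin{proof}[Proof for $p=2$]
\step{Step 1. An octahedral cover.}
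The map $x=z/(z^2+z+1)^2$ has degree four. Its equation is
$z^4+z^2+z/x+1=0$, so it is \'etale over $\Gm$. Above $x=0$ the ramification
indices are $1$ and $3$. Above $x=\infty$ lie the two points $z=\omega$ with
$\omega^2+\omega=1$. In the parameter $s=z+\omega$ we have
\[
 \omega x=(\omega/s)^2+\omega/s+O(1).
\]
The two quadratic extensions of $\overline{\F}_2((1/x))$ are therefore
$Y^2+Y=\omega x$, for the two values of $\omega$. Their compositum is given by
$y^4+y=x$. Thus inertia at infinity is generated by two disjoint
transpositions. The monodromy group is transitive and contains a $3$-cycle and
a transposition, so it is $S_4$.

\step{Step 2. A lift with Swan conductor three.}
Embed $S_4$ in $\mathrm{PGL}_2(\Qb)$. By Artin--Schreier theory,
$H^2(\mathbb G_{m,\F_2},\Z/2)=0$. So the cover lifts to a representation
$\rho$ of $\pi_1(\mathbb G_{m,\F_2})$ in the binary octahedral subgroup of
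$\mathrm{SL}_2$. It is geometrically irreducible, with traces in $\Z[\sqrt2]$.

At $0$, the projective representation of inertia has a tame lift of order
three. For a lift at infinity, consider the elliptic curve $w^2+w=y^3$ over
$\overline{\F}_2$. Through $x=y^4+y$ it is a Galois cover of the $x$-line with
quaternion group $Q_8$, \'etale over $\Aff^1$ and totally ramified at
infinity. Its $H^1$ is the irreducible representation of dimension two. The
corresponding sheaf on $\Aff^1$ thus has $\dim H^1_c=1$. So its Swan conductor
is $3$, and both its breaks are $3/2$. All faithful homomorphisms
$(\Z/2)^2\to\mathrm{PGL}_2(\Qb)$ are conjugate, so this gives a lift of our
projective representation of inertia at infinity.

These local lifts differ from $\rho$ by quadratic characters. Hence there is
$g\in\overline{\F}_2[x^{\pm1}]$, with only odd exponents, such that
$\rho\otimes\cL_\psi(g)$ is tame at $0$ and has breaks $3/2$ at infinity.
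Since $1<3/2$, we may omit the linear term of $g$. The two conditions then
determine $g$ uniquely, so its coefficients lie in $\F_2$. We replace $\rho$
by $\rho\otimes\cL_\psi(g)$.

\step{Step 3. Strong irreducibility.}
If $a\equiv1\pmod4$, put $h=x^{(a-3)/2}$ and $n=0$. If $a\equiv3\pmod4$, let
$h\in\F_2[x]$ be separable of degree $n=(a-3)/4$ with $h(0)=1$. On
$U=\Gm\setminus\{h=0\}$ put $\cF=\rho\otimes\cL_\psi(1/h)$, and let
$W=\FT(\cF)$. Its dimension is $3+(a-3)$ in the first case and $3+4n$ in the
second, hence $a$ in both.

Modulo $v$, the Euler factors of $\rho$ agree with those of the standard
two-dimensional representation of the quotient $S_3$ of $S_4$. The associated
cubic cover of $\Gm$ parametrizes differences $w$ of roots of the quartic. It
is given by $w^3+w=1/x$, and is isomorphic to $\Aff^1\setminus\{0,1\}$. The
standard representation therefore has $L$-function $1-T$ on $\Gm$. Removing
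the zeros of $h$ multiplies this by a polynomial of degree $2n$ whose roots
are roots of unity. So the slope $0$ of $W$ has multiplicity $1+2n$. This
number is $1$ or $(a-1)/2$, and Lemma~\ref{lem:multiplicity} applies.

\step{Step 4. The trace field.}
For every finite separable $k'/k$ we have $Z(W|k')\subset\Q(\sqrt2)$. Suppose
that $Z(W|k')=\Q$. By \eqref{eq:odd}, $D=D(W|k')$ is a quaternion division
algebra over $\Q$. It is split at all odd primes by
Proposition~\ref{prop:obstruction}. The algebra $D\otimes\Q_2$ acts on the
rational $2$-adic Tate module of $A_{W|k'}$, whose dimension $2(1+2n)$ is not
divisible by $4$. So $D$ is also split at $2$, which is impossible. Hence
$Z(W|k')=\Q(\sqrt2)$ for all $k'$, including $k'=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields} and Corollary~\ref{cor:values}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:half}, $\mu$ is realized
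over $k_\mu$, and hence over every extension of $k_\mu$.

Conversely, let $A$ be $k$-simple with $m_k(A)=\mu=a/b$. Descend $A$ and its
$k$-endomorphisms to a finitely generated subfield $k_0$, with constant field
$\F_{p^n}$. Over $k_0$ we can write $A=A_W$, and then $\mu=r/d$ with
$r=\dim W$ and $d=d(W)$. If $k_0$ is finite, its Galois group is abelian and
$r=1$. So $a>1$ forces $k$ to be transcendental over $\F_p$. If $d\mid rn$,
then $b\mid n$. Otherwise we are in the exceptional case of
Proposition~\ref{prop:obstruction}, where $a=r$ and $b=2$. Thus $k_\mu$ embeds
in $k$, except possibly when that case occurs with $r=1$, so that $\mu=1/2$.

In this last situation, the Frobenius values of $W$ are real, hence of the
form $\pm\sqrt q$. Over $k_0\F_{p^2}$ they are rational. If $A$ realized $1/2$
over $k$, the centre would not change under this extension. Then $D(W)$ would
be a quaternion division algebra over $\Q$ split at every finite place, and no
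such algebra exists. This proves Theorem~\ref{thm:fields}.

The same argument gives the necessity in Corollary~\ref{cor:values}; for
part~(1) apply it over $\bar k$. Existence in part~(1) follows from
Theorem~\ref{thm:main}. For part~(2), it remains to obtain $1/2$ when
$\F_{p^2}\not\subset k$. The simple surface over $\F_p$ with Weil number
$\sqrt p$ has $m_{\F_p}=1/2$. All its geometric endomorphisms are defined over
$\F_{p^2}$, so it gains none over such a field $k$.
\end{proof}

\begin{remark}\label{rem:limits}
For an abelian scheme over $\mathbb P^1_{\F_q}$, the Galois action on $H^1$
factors through the abelian group $G_{\F_q}$. By \eqref{eq:ratio}, the ratio
of a geometrically simple generic fibre is then a unit fraction. So the affine
line in Theorem~\ref{thm:main} cannot be replaced by the projective line when
$a>1$.

We have made no attempt to keep the dimensions small. Also, the varieties of
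Proposition~\ref{prop:half} have positive $p$-rank. Theorem~\ref{thm:main}
gives varieties of ratio $a/2$ and $p$-rank zero over $\F_p(t)$, but some of
their endomorphisms need $\F_{p^2}$. We do not know whether $p$-rank zero can
always be achieved without this extension when $a\ge3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bry}
J.-L.~Brylinski,
\emph{Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de
surfaces}, Ann. Inst. Fourier \textbf{33} (1983), no.~3, 23--38.

\bibitem{Bultel}
O.~B\"ultel,
\emph{Construction of abelian varieties with given monodromy},
Geom. Funct. Anal. \textbf{15} (2005), 634--696.

\bibitem{CF}
P.~Colmez and J.-M.~Fontaine,
\emph{Construction des repr\'esentations $p$-adiques semi-stables},
Invent. Math. \textbf{140} (2000), 1--43.

\bibitem{WeilII}
P.~Deligne,
\emph{La conjecture de Weil. II},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{52} (1980), 137--252.

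\bibitem{DeligneHodge}
P.~Deligne,
\emph{Hodge cycles on abelian varieties},
in \emph{Hodge Cycles, Motives, and Shimura Varieties},
Lecture Notes in Math., vol.~900, Springer, 1982, pp.~9--100.

\bibitem{vG}
B.~van Geemen,
\emph{Half twists of Hodge structures of CM-type},
J. Math. Soc. Japan \textbf{53} (2001), 813--833.

\bibitem{KatzST}
N.~M.~Katz,
\emph{Serre--Tate local moduli},
in \emph{Surfaces Alg\'ebriques}, Lecture Notes in Math., vol.~868,
Springer, 1981, pp.~138--202.

\bibitem{KatzESDE}
N.~M.~Katz,
\emph{Exponential Sums and Differential Equations},
Annals of Mathematics Studies, vol.~124, Princeton University Press, 1990.

\bibitem{KatzKR}
N.~M.~Katz,
\emph{Witt vectors and a question of Keating and Rudnick},
Int. Math. Res. Not. (2013), no.~16, 3613--3638.

\bibitem{KatzRW}
N.~M.~Katz,
\emph{Witt vectors and a question of Rudnick and Waxman},
Int. Math. Res. Not. (2017), no.~11, 3377--3412.

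\bibitem{Kisin}
M.~Kisin,
\emph{Crystalline representations and $F$-crystals},
in \emph{Algebraic Geometry and Number Theory}, Progr. Math., vol.~253,
Birkh\"auser, 2006, pp.~459--496.

\bibitem{MB}
L.~Moret-Bailly,
\emph{Pinceaux de vari\'et\'es ab\'eliennes},
Ast\'erisque \textbf{129} (1985).

\bibitem{Mumford}
D.~Mumford,
\emph{Abelian Varieties}, second edition, Oxford University Press, 1974.

\bibitem{OortQ}
F.~Oort (ed.),
\emph{Open Problems in Arithmetic Algebraic Geometry},
Advanced Lectures in Mathematics, vol.~46, International Press, 2019,
Appendix~3.

\bibitem{OvdP}
F.~Oort and M.~van der Put,
\emph{A construction of an abelian variety with a given endomorphism algebra},
Compositio Math. \textbf{67} (1988), 103--120.

\bibitem{Pap}
M.~Papikian,
\emph{Endomorphism algebras of Drinfeld modules in special characteristic},
arXiv:2611.30299 (2026).

\bibitem{SerreArtin}
J.-P.~Serre,
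\emph{Sur la rationalit\'e des repr\'esentations d'Artin},
Ann. of Math. (2) \textbf{72} (1960), 405--420.

\bibitem{SerreMW}
J.-P.~Serre,
\emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

\bibitem{ST}
J.-P.~Serre and J.~Tate,
\emph{Good reduction of abelian varieties},
Ann. of Math. (2) \textbf{88} (1968), 492--517.

\bibitem{Taf}
S.~Tafazolian,
\emph{Simple abelian varieties with prescribed endomorphism ratio},
arXiv:2611.20040 (2026).

\bibitem{TateHonda}
J.~Tate,
\emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini
(d'apr\`es T.~Honda)}, S\'eminaire Bourbaki 1968/69, Exp.~352,
Lecture Notes in Math., vol.~179, Springer, 1971, pp.~95--110.

\end{thebibliography}
\end{document}
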